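# A short proof of the mesoscopic central limit theorem for the zeros of the zeta function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Rodgers's central limit theorem for mesoscopic linear statistics of zeta zeros. It covers the mean, the variance and all moments, for both divergent and bounded variance. An exact identity writes the statistic as a superposition of translates of two microscopic statistics that do not depend on the test function. The explicit formula evaluates the first, and Minkowski's inequality disposes of the second.

## 1. Introduction

Assume the Riemann hypothesis (RH), and write the nontrivial zeros of $\zeta$ as $\frac12+i\gamma$, with multiplicity. Let $t$ be uniform on $[T,2T]$, and let $n=n(T)\to\infty$ with $n=o(\log T)$. Put
$$
L=\log T,\qquad \lambda=n/L\to0,\qquad \hat f(x)=\int f(u)e^{-2\pi ixu}\,du .
$$
Throughout, $\eta$ is a fixed real function of compact support and bounded variation, not zero almost everywhere. Define
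$$
\Delta=\sum_\gamma\eta\Big(\frac{\gamma-t}{2\pi\lambda}\Big),\qquad
\sigma^2=\int_{-n}^{n}|x|\,|\hat\eta(x)|^2\,dx .
$$
Note that $\sigma\gg1$. Let $c_j$ be the $j$th moment of the standard normal law.

**Theorem 1** (Rodgers [8, Theorems 1.2, 1.3 and 1.7]). *Assume RH. Suppose that either*

*(a) $\int|x||\hat\eta(x)|^2dx=\infty$, or*

*(b) $\eta$ has a bounded second derivative.*

*Then, as $T\to\infty$, we have $\mathbb E\Delta=n\int\eta+o(1)$ and*
$$
\mathbb E\Big(\Delta-n\int\eta\Big)^j=(c_j+o(1))\,\sigma^j\qquad(j=1,2,\dots).\tag{1}
$$
*Consequently $\operatorname{Var}\Delta\sim\sigma^2$, and $(\Delta-\mathbb E\Delta)/\sqrt{\operatorname{Var}\Delta}$ tends in distribution to $N(0,1)$.*

### Previous work

Fujii [3] proved the theorem for indicators of intervals, unconditionally, using Selberg's approximation to $S(t)$ [9]. Rodgers [8] proved Theorem 1 by extending the method of Hughes and Rudnick [6]. Independently, Bourgade and Kuan [1] proved convergence in distribution on RH for a similar class of test functions, which need not have compact support.

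Maples and Rodgers [7] removed RH in case (a) by adding zero density estimates to the argument of [8]. They credit an earlier unconditional proof to Bourgade, Kuan and Radziwiłł. A proof of RH was announced in November 2026 (see [11]). We do not rely on it, and we keep RH as a hypothesis, as [8] does.

### What is new

The contribution is the proof. The simplest earlier proofs known to me are those of [8] and [1]. Both smooth $\eta$ and then estimate sums over zeros of error functions that depend on $\eta$ and $T$. Here the smoothing error is written exactly as an integral, against $d\eta$, of translates of one statistic with a fixed kernel. A single norm bound then suffices.

| Task | Rodgers [8] | Bourgade–Kuan [1] | This paper |
|---|---|---|---|
| Passing from zeros to primes | Explicit formula in multiple integrals, with a smooth weight in $t$ that is later removed | Helffer–Sjöstrand calculus and Selberg's formula for $\zeta'/\zeta$ | Explicit formula for two fixed kernels |
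| Smoothing error | A maximal operator, a moment bound for it, and three approximation lemmas | Mollification and three separate error estimates | Identity (7) and Minkowski's inequality |
| Gaussian law | Expansion over pairings, with an induction for prime powers | Montgomery–Vaughan inequality, a prime power lemma and a cited limit theorem | Lemma 2, which treats all prime powers at once |

The individual tools are classical. Band-limited functions are used in the explicit formula in [2, 4, 6], and majorization by Fejér kernels appears in [8]. Convolving an approximate step function with $d\eta$ is a standard device of approximation theory; see Vaaler [10]. Comparing the numbers $p^{-it}$ with independent random phases goes back to Bohr.

Sections 2 and 3 contain the whole proof. Section 4 gives two by-products: (b) can be weakened to $\hat\eta(x)=o(1/|x|)$, and the theorem of [7] follows quickly from Selberg's approximation.

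### Quoted facts

The proof of Theorem 1 uses three textbook facts from number theory (see [5, Chapter 5]).

*The explicit formula*, in the form [4, Lemma 1]. Let $h$ be real on $\mathbb R$, and analytic with $h(z)\ll(1+|z|^2)^{-1}$ in the strip $|\operatorname{Im}z|\le1$. Then
$$
\sum_\gamma h(\gamma)=h(\tfrac i2)+h(-\tfrac i2)+\frac1{2\pi}\int h(u)\Omega(u)\,du-\frac1\pi\operatorname{Re}\sum_m\frac{\Lambda(m)}{\sqrt m}\,\hat h\Big(\frac{\log m}{2\pi}\Big).\tag{2}
$$
Here $\Omega(u)=\operatorname{Re}\frac{\Gamma'}{\Gamma}(\frac14+\frac{iu}2)-\log\pi$, which is $\log(2+|u|)+O(1)$ by Stirling's formula.

*The Riemann–von Mangoldt formula:*
$$
N(y):=\#\{0<\gamma\le y\}=\frac y{2\pi}\log\frac y{2\pi e}+O(\log y)\qquad(y\ge2).\tag{3}
$$

*The prime number theorem*, in the form
$$
\sum_{m\le y}\frac{\Lambda(m)^2}{m}=\tfrac12\log^2y+O(1)\qquad(y\ge1).\tag{4}
$$
This follows by partial summation from $\sum_{p\le y}\log p=y+O(y/\log^3y)$. The higher prime powers contribute $O(1)$.

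## 2. Three lemmas

Fix an even integer $k\ge2$. It suffices to prove (1) for $j\le k$. Put $\delta=1/(4k)$ and $\|X\|_k=(\mathbb E|X|^k)^{1/k}$. We always take $T$ large. Implied constants may depend on $k$ and on fixed functions. Nothing in this section involves $\eta$.

For a Borel function $f$ with $f(u)\ll(1+u^2)^{-1}$, define
$$
Z_f(\tau)=\sum_\gamma f\Big(\frac L{2\pi}(\gamma-\tau)\Big).
$$
By (3), the sum converges absolutely and locally uniformly in $\tau$.

Fix two kernels.

* Let $\phi$ be a real even Schwartz function such that $0\le\hat\phi\le1$, with $\hat\phi=1$ on $[-\delta/2,\delta/2]$ and $\hat\phi=0$ outside $[-\delta,\delta]$.
* Let $\psi(u)=K(\delta u)+K(\delta u+\frac12)$, where $K(u)=\big(\frac{\sin\pi u}{\pi u}\big)^2$. Then $\hat\psi=0$ outside $[-\delta,\delta]$. Also $\psi(u)\gg(1+u^2)^{-1}$, because $\sin^2+\cos^2=1$.

Both kernels extend to entire functions that are $O\big(e^{2\pi\delta|\operatorname{Im}z|}/(1+|z|^2)\big)$. For $\phi$, this follows by integrating by parts twice in the Fourier inversion formula.

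**Lemma 1.** *For $f\in\{\phi,\psi\}$, uniformly for $T-1\le\tau\le2T+1$,*
$$
Z_f(\tau)=\hat f(0)-\frac2L\operatorname{Re}\sum_{m\le T^\delta}\frac{\Lambda(m)}{\sqrt m}\,\hat f\Big(\frac{\log m}L\Big)m^{-i\tau}+O\Big(\frac1L\Big).
$$

*Proof.* Apply (2) to $h(z)=f(\frac L{2\pi}(z-\tau))$. We have $\hat h(\frac{\log m}{2\pi})=\frac{2\pi}L\hat f(\frac{\log m}L)m^{-i\tau}$, which gives the sum over $m$. The terms $h(\pm i/2)$ are $O(T^{\delta/2-2})$.

Since $\big|\log(2+|\tau+y|)-\log(2+\tau)\big|\le\log(1+|y|)$, we have $\Omega(\tau+y)=L+O(\log(2+|y|))$ for all real $y$. So the remaining term of (2) is
$$
\frac1L\int f(u)\,\Omega\Big(\tau+\frac{2\pi u}L\Big)du=\hat f(0)+O(1/L).\qquad\square
$$

**Lemma 2.** *Let $D=\operatorname{Re}\sum_{m\le T^\delta}a_mm^{-it}$, where $a_m\ll\lambda\Lambda(m)/\sqrt m$. Put $s^2=\frac12\sum|a_m|^2$. Then*
$$
\mathbb ED^j=c_js^j+O\big(\lambda(1+s)^j\big)\qquad(1\le j\le k).
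$$

*Proof.* Let $\omega(p)$, for $p$ prime, be independent and uniform on the unit circle. Extend $\omega$ completely multiplicatively, and put $Y=\operatorname{Re}\sum a_m\omega(m)$.

Expand $D^j$ as a linear combination of terms $(q/q')^{-it}$, with positive integers $q,q'\le T^{1/4}$. The absolute values of the coefficients sum to at most $(\sum|a_m|)^j\ll T^{1/4}$. The expansion of $Y^j$ is the same, with $\omega(q)\overline{\omega(q')}$ in place of $(q/q')^{-it}$.

If $q=q'$, both terms equal $1$. If $q\ne q'$, then $\mathbb E\,\omega(q)\overline{\omega(q')}=0$, while $\mathbb E(q/q')^{-it}\ll T^{-3/4}$ because $|\log(q/q')|\ge T^{-1/4}$. Hence
$$
\mathbb ED^j-\mathbb EY^j\ll T^{-1/2}\ll\lambda .
$$

Now $Y=\sum_pY_p$, where $Y_p=\operatorname{Re}\sum_{\nu\ge1}a_{p^\nu}\omega(p)^\nu$. The $Y_p$ are independent and centred, their variances sum to $s^2$, and $Y_p\ll\lambda\log p/(\sqrt p-1)\ll\lambda$. Cumulants of independent variables add, so the cumulants of $Y$ satisfy
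$$
\kappa_1=0,\qquad\kappa_2=s^2,\qquad\kappa_r\ll\sum_p\mathbb E|Y_p|^r\ll\lambda s^2\quad(3\le r\le k).
$$
Finally, $\mathbb EY^j$ is the sum of $\prod_B\kappa_{|B|}$ over all partitions of $\{1,\dots,j\}$ into blocks $B$. The partitions into pairs give $c_js^j$, and every other partition gives $O(\lambda(1+s)^j)$. $\square$

**Lemma 3.** *If $f(u)\ll(1+u^2)^{-1}$, then $\|Z_f(t+y)\|_k\ll1$, uniformly for $|y|\le1$.*

*Proof.* Since $|f|\ll\psi$, we have $|Z_f|\ll Z_\psi$. By Lemma 1, $Z_\psi(t+y)=D+O(1)$, where $D$ is as in Lemma 2 and $a_m\ll\Lambda(m)/(L\sqrt m)$. By (4), $s\ll1$. As $k$ is even, Lemma 2 gives $\|D\|_k\ll1$. $\square$

## 3. Proof of Theorem 1

We may take $\eta$ right-continuous. This changes $\eta$ at countably many points, and so changes $\Delta$ for only countably many $t$. Write
$$
t_v=t+2\pi\lambda v,
$$
and take $T$ so large that $2\pi\lambda|v|\le1$ on the support of $\eta$.

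**Step 1: the mean.** Each $\gamma\in[T+1,2T-1]$ contributes exactly $\frac{2\pi\lambda}T\int\eta$ to $\mathbb E\Delta$. By (3) there are $TL/2\pi+O(T)$ such zeros. The $O(L)$ other zeros in $[T-1,2T+1]$ contribute $O(\lambda/T)$ each, and the rest contribute nothing. Hence $\mathbb E\Delta=n\int\eta+O(\lambda)$.

**Step 2: the identity.** Let
$$
w(x)=\mathbf 1_{[0,\infty)}(x)-\int_{-\infty}^x\phi(u)\,du .\tag{5}
$$
Since $\phi$ is even and has integral $1$, the function $w$ decays rapidly and is odd away from $0$. For every real $u$,
$$
\eta(u)=n\int\phi\big(n(u-v)\big)\eta(v)\,dv+\int w\big(n(u-v)\big)\,d\eta(v).\tag{6}
$$
To see this, insert (5) in the last integral. The step function gives $\eta(u)$. The other part, after an integration by parts, cancels the first term on the right.

Put $u=(\gamma-t)/(2\pi\lambda)$, so that $n(u-v)=\frac L{2\pi}(\gamma-t_v)$, and sum over $\gamma$. This gives
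$$
\boxed{\ \Delta=n\int Z_\phi(t_v)\,\eta(v)\,dv+R,\qquad R=\int Z_w(t_v)\,d\eta(v).\ }\tag{7}
$$

**Step 3: the remainder.** By Minkowski's integral inequality and Lemma 3,
$$
\|R\|_k\le\int\|Z_w(t_v)\|_k\,|d\eta(v)|\ll1.\tag{8}
$$
In case (a), this is $o(\sigma)$.

In case (b), put $W(x)=\int_{-\infty}^xw$, which decays rapidly because $\int w=0$. Integrating by parts, the last term of (6) equals $\frac1n\int W(n(u-v))\eta''(v)\,dv$. So, by the same argument,
$$
R=\frac1n\int Z_W(t_v)\,\eta''(v)\,dv,\qquad\|R\|_k\ll\frac1n .\tag{9}
$$
Thus $\|R\|_k=o(\sigma)$ in both cases.

**Step 4: the main term.** Put $G(x)=\hat\phi(x/n)\hat\eta(x)$. Inserting Lemma 1 in (7) gives
$$
\Delta-n\int\eta=D+R+O(\lambda),\qquad
D=-2\lambda\operatorname{Re}\sum_{m\le T^\delta}\frac{\Lambda(m)}{\sqrt m}\,G(\lambda\log m)\,m^{-it}.\tag{10}
$$
Since $G$ is uniformly bounded, Lemma 2 applies to $D$. We claim that $s\sim\sigma$.

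By (4), $2\lambda^2\sum_{\lambda\log m\le x}\Lambda(m)^2/m=x^2+O(\lambda^2)$ for $x\ge0$. Partial summation gives
$$
\begin{aligned}
s^2&=2\lambda^2\sum_m\frac{\Lambda(m)^2}m|G(\lambda\log m)|^2\\
&=-\int_0^\infty\big(x^2+O(\lambda^2)\big)\big(|G|^2\big)'(x)\,dx
=\int_{\mathbb R}|x||G(x)|^2dx+O(\lambda^2).
\end{aligned}
$$
Here we used that $|G|$ is even and that $\int|GG'|\ll1$. The latter follows from the Cauchy–Schwarz inequality, since $\hat\eta$ and $\hat\eta'$ lie in $L^2(\mathbb R)$.

By the choice of $\phi$,
$$
0\le\sigma^2-\int_{\mathbb R}|x||G(x)|^2dx\le2\int_{\delta n/2}^nx|\hat\eta(x)|^2dx.\tag{11}
$$
The right side is always $O(1)$, because bounded variation gives $\hat\eta(x)\ll1/|x|$. If $\sigma$ does not tend to infinity, the right side is at most the tail of a convergent integral, and so is $o(1)$. Either way $s\sim\sigma$.

Lemma 2 now gives $\mathbb ED^j=(c_j+o(1))\sigma^j$ for $j\le k$. In particular, $\|D\|_k\ll\sigma$.

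**Step 5: conclusion.** By (10) and Step 3, $\Delta-n\int\eta=D+\mathcal E$ with $\|\mathcal E\|_k=o(\sigma)$. For $j\le k$, the binomial theorem and Hölder's inequality give
$$
\mathbb E(D+\mathcal E)^j=\mathbb ED^j+o(\sigma^j).
$$
This proves (1). The cases $j=1,2$ give $\operatorname{Var}\Delta\sim\sigma^2$, and the method of moments gives the limit law. $\blacksquare$

## 4. Two by-products

Neither result in this section is needed for Theorem 1.

### 4.1. Weaker smoothness

**Theorem 2.** *Assume RH. The conclusions of Theorem 1 also hold if $\hat\eta(x)=o(1/|x|)$ as $|x|\to\infty$. In particular, they hold if $\eta$ is absolutely continuous.*

*Proof.* Hypotheses (a) and (b) were used only in Step 3. Write $R=R_\eta$, which is linear in $\eta$, and take $k\ge4$. It suffices to show that $\|R_\eta\|_2\to0$. Indeed, interpolation with (8) then gives $\|R_\eta\|_{k-1}\to0$, and Step 5 yields (1) for all $j<k$.

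Let $g=Z_w\mathbf 1_{[T-1,2T+1]}$. Lemma 3 with $y=\pm1$ gives $\int g^2\ll T$. For $t\in[T,2T]$ we have $R_\eta=\int g(t+2\pi\lambda v)\,d\eta(v)$. This is a convolution, and the measure $d\eta$ has Fourier transform $2\pi ix\hat\eta(x)$. So Plancherel's theorem gives, for large $T$,
$$
\|R_\eta\|_2\le C\sup_x|x\hat\eta(x)|,
$$
with $C$ independent of $\eta$.

Let $\beta$ be a smooth, compactly supported probability density, and put $\eta_\varepsilon=\eta*\varepsilon^{-1}\beta(\cdot/\varepsilon)$. Apply the last bound to $\eta-\eta_\varepsilon$, and apply (9) to $\eta_\varepsilon$. We get
$$
\limsup_{T\to\infty}\|R_\eta\|_2\le C\sup_x\big|x\hat\eta(x)\big(1-\hat\beta(\varepsilon x)\big)\big|.
$$
The right side tends to $0$ with $\varepsilon$, because $x\hat\eta(x)$ is bounded and vanishes at infinity. The last assertion of the theorem follows from the Riemann–Lebesgue lemma applied to $\eta'$. $\square$

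Rodgers notes that his argument for (b) works whenever a smoothing of $\eta$ with spectrum in $(-H,H)$ approximates $\eta$ to within $o(1/H)$ in $L^1$. That condition forces $\hat\eta(H)=o(1/H)$, so Theorem 2 includes it. The Cantor function, which [8] leaves open, is not covered here either.

### 4.2. Case (a) without RH

Integration against $d\eta$ also gives the theorem of Maples and Rodgers [7], if one quotes a deeper result. Now let $\gamma$ run over the ordinates of the zeros. With $S(\tau)=\frac1\pi\arg\zeta(\frac12+i\tau)$, we have
$$
N(\tau)=\frac\tau{2\pi}\log\frac\tau{2\pi e}+\frac78+S(\tau)+O(1/\tau).\tag{12}
$$
Selberg [9] proved unconditionally that, for each positive integer $\ell$,
$$
\int_T^{2T}Q(\tau)^{2\ell}\,d\tau\ll_\ell T,\qquad\text{where}\quad
Q(\tau)=S(\tau)+\frac1\pi\sum_{p\le T^{1/\ell}}\frac{\sin(\tau\log p)}{\sqrt p}.
$$
Take $\ell=4k=1/\delta$. Trivially $Q\ll T^{\delta/2}$ on $[T-1,2T+1]$, so Selberg's bound gives $\|Q(t+y)\|_k\ll1$ for $|y|\le1$.

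For almost every $t$ we have $\Delta=-\int N(t_v)\,d\eta(v)$. Insert (12) and integrate the smooth terms by parts:
$$
\Delta-n\int\eta=-2\lambda\operatorname{Re}\sum_{p\le T^\delta}\frac{\log p}{\sqrt p}\,\hat\eta(\lambda\log p)\,p^{-it}-\int Q(t_v)\,d\eta(v)+O(\lambda).
$$
The integral has $L^k$ norm $O(1)$, as in (8). Lemma 2, which does not use RH, applies to the sum. Since (4) also holds over primes alone, the partial summation of Step 4, taken over $[0,\delta n]$, gives
$$
s^2=\int_{-\delta n}^{\delta n}|x||\hat\eta(x)|^2dx+O(\lambda^2)=\sigma^2+O(1).
$$
Steps 1 and 5 are unchanged, so case (a) of Theorem 1 holds unconditionally. In particular, Selberg's approximation does suffice for general $\eta$ in this case, contrary to a remark in the introduction of [8].

## References

1. P. Bourgade and J. Kuan, *Strong Szegő asymptotics and zeros of the zeta function*, Comm. Pure Appl. Math. 67 (2014); arXiv:1203.5328.
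2. D. Faifman and Z. Rudnick, *Statistics of the zeros of zeta functions in families of hyperelliptic curves over a finite field*, Compos. Math. 146 (2010); arXiv:0803.3534.
3. A. Fujii, *On the zeros of Dirichlet L-functions. I*, Trans. Amer. Math. Soc. 196 (1974), 225–235.
4. D. A. Goldston and S. M. Gonek, *A note on S(t) and the zeros of the Riemann zeta-function*, Bull. London Math. Soc. 39 (2007); arXiv:math/0511092.
5. H. Iwaniec and E. Kowalski, *Analytic Number Theory*, Amer. Math. Soc., 2004.
6. C. P. Hughes and Z. Rudnick, *Linear statistics for zeros of Riemann's zeta function*, C. R. Acad. Sci. Paris, Ser. I 335 (2002), 667–670.
7. K. Maples and B. Rodgers, *Bootstrapped zero density estimates and a central limit theorem for the zeros of the zeta function*, Int. J. Number Theory 11 (2015); arXiv:1404.3080.
8. B. Rodgers, *A central limit theorem for the zeroes of the zeta function*, Int. J. Number Theory 10 (2014); arXiv:1205.0303.
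9. A. Selberg, *Contributions to the theory of the Riemann zeta-function*, Arch. Math. Naturvid. 48 (1946), 89–155.
10. J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.
11. *The Alpöge–Claude proof of the Riemann hypothesis*, expository preprint, arXiv:2612.09198 (2026).
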